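\documentclass[10pt, a4paper, reqno]{amsart}
\usepackage{amsthm, amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\tb}{\tilde{\mathbf{b}}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
\allowdisplaybreaks

\begin{document}

\title[A mass formula for the Nottingham group]{A mass formula for the Nottingham group,
and the number of conjugacy classes of torsion elements}
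\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nottingham group, torsion element, ramification breaks, periodic point,
local class field theory, Serre mass formula}
\subjclass[2020]{11S15, 11S31, 11S82, 20E18}

\begin{abstract}
We determine the number of conjugacy classes of elements of order $p^n$ with given
ramification breaks in the Nottingham group over $\F_q$, for all $p$, $q$, $n$ and all break
sequences. The same formula counts the embeddings of any finite abelian $p$-group with given
ramification filtration. It is an explicit finite sum of products, and it shows that the
number is a polynomial in $q$ with integer coefficients.

The main tool is an integration formula, which expresses the Haar measure of the Nottingham
group through cyclic extensions of $p$-adic fields weighted as in Serre's mass formula. It also
gives the exact distribution of the ramification breaks of a random power series.
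\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to count the conjugacy classes of elements of finite order in the
Nottingham group $\cN$, formed by the series $x+c_1x^2+c_2x^3+\cdots$ over a finite field
$\F_q$ of characteristic $p$ under composition. An element of order $p^n$ has a sequence of
upper ramification breaks $(u_1,\dots,u_n)$, and only finitely many classes share a given
sequence. We obtain their number in Theorem~\ref{theo_main}, without any restriction on the
field, the order or the breaks, and with any finite abelian $p$-group allowed in place of the
cyclic group.

The elements of order $p$ were classified by Klopsch \cite{Klo}. Lubin \cite{Lub11} used local
class field theory to identify the classes of order $p^n$ with the orbits of $\cN$ on a set of
characters. This proves the finiteness, but the orbits have been counted only in few cases. For
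order $p^2$, Lubin treated the breaks $(1,m)$ in unpublished work reported in \cite{Kis}, and
Kishore \cite{Kis} the breaks $(2,m)$ over $\F_p$. Hui and Kishore \cite{HK} gave an upper bound
for the breaks $(\ell,m)$ over $\F_p$, and showed that it is attained when $\ell<p$. For larger
orders the only count we know of is that of Byszewski, Cornelissen and Tijsma \cite{BCT}, who
found four classes of order $8$ with breaks $(1,2,4)$ over $\F_2$.

The difficulty is that the orbits need not have the same size. We count them by Burnside's
lemma, so that we need the average number of characters fixed by a random $g\in\cN$. To compute
it we lift $g$ to a random series over the Witt vectors and adjoin a point of period $p^r$, a
device which goes back to Lubin's proof \cite{Lub95} of Sen's theorem. This produces a cyclic
extension $E/F$ of $p$-adic fields, and the characters fixed by $g$ come from characters of
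$F^\times$. That automorphisms of $\F_q((x))$ correspond to towers of cyclic extensions is known
from the work of Wintenberger \cite{Win}. What we add, in Theorem~\ref{theo_int}, is the
exact probability with which each extension appears: it is Serre's mass \cite{Ser78} of $F$
times an elementary factor. As in Serre's proof, this comes from the computation of a Jacobian.

We are then left with averaging a number of characters over all $p$-adic fields of a given
degree. For this we use Pagano's theorem \cite{Pag} on the distribution of their filtered unit
groups. The general plan of counting isomorphism classes through the fixed fields of
automorphisms and class field theory was used for extensions of a $p$-adic field in
\cite{Mon11}.

Along the way we find the probability that an element of $\cN$ has any prescribed initial
breaks (Theorem~\ref{theo_law}). Criteria for the smallest sequences to occur can be found in
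\cite{KK,NR}. In the last section we give shorter formulas for two families of break sequences
of arbitrary length, and compare them with the known values.

\subsection{Notation}
We fix a field $k$ with $q$ elements and characteristic $p$, and put $K=k((x))$. We write $W$ for
the ring of Witt vectors of $k$, and $K_0$ for its fraction field. All local fields have residue
field $k$, and isomorphisms are required to be the identity on $k$. For such a field $F$ we have
the usual $v_F$, $\cO_F$, $\kp_F$ and $U_F^a=1+\kp_F^a$. If $F$ has characteristic $0$, then $d_F$ is
the exponent of the different of $F/K_0$.

The elements of $\cN$ act on $K$ by substitution. The \emph{depth} of $g$ is $v_K(g(x)/x-1)$, and
$\cN_j$ is the subgroup of elements of depth $\geq j$. Haar measures on compact groups have
total mass $1$. If $t_j$ is the depth of $g^{p^{j-1}}$, the \emph{upper breaks} $b_j$ of $g$ are
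defined, as long as $t_j$ is finite, by
\[
  t_j-t_{j-1}=p^{j-1}(b_j-b_{j-1}),\qquad t_0=b_0=0.
\]
They are integers by Sen's theorem (see \cite{Lub95}). We have $t_{j+1}\geq pt_j$, because
$\sigma^p-1=(\sigma-1)^p$ for an operator $\sigma$ on $k[[x]]$.

A \emph{filtered group} is an abelian $p$-group $X$ which is the union of a chain of subgroups
$X_0\subseteq X_1\subseteq\cdots$. The \emph{conductor} of $\theta\in X$ is the least $a$ such that
$\theta\in X_a$, and $\gr_aX=X_a/X_{a-1}$. Subgroups and quotients carry the induced
filtrations. The main example is the group $X(F)$ of continuous characters
$F^\times\to\Q_p/\Z_p$, where $X(F)_a$ consists of those which vanish on $U_F^{a+1}$.

A \emph{type} is a finite filtered group $H$ with $H_0=0$. We denote by $\Emb(H,X)$ the set of
homomorphisms $H\to X$ which preserve conductors. They are necessarily injective.

Let $\bb=(b_1<\dots<b_s)$ be a sequence of positive integers, possibly empty, and put $b_0=0$. We
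denote by $\Gamma_\bb$ the type $p^{-s}\Z/\Z$ in which the elements of order $p^j$ have conductor
$b_j$. The Hasse--Herbrand function of $\bb$ is
\[
  \psi_\bb(a)=a+\sum_{j=1}^s(p^j-p^{j-1})\max\{0,a-b_j\},
\]
and $\phi_\bb$ is its inverse.

\section{Conjugacy classes and invariant characters}

A finite abelian $p$-group $G$ embedded in $\cN$ is the Galois group of $K/K^G$. Its dual
$H=\Hom(G,\Q_p/\Z_p)$ is then a type, with $H_a$ the annihilator of the upper ramification group
$G^{a+1}$. Given a type $H$ with dual $G$, we denote by $C(H)$ the number of injective
homomorphisms $G\to\cN$ which induce the given filtration on $H$, up to conjugation in $\cN$. In
particular $C(\bu)=C(\Gamma_\bu)$ is the number of conjugacy classes of elements of order $p^n$
with upper breaks $\bu=(u_1,\dots,u_n)$.

We recall the correspondence of \cite{Lub11}, in the generality we need. Say that a local field
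$L$ of characteristic $p$ is \emph{rigidified} if a generator of $\kp_L/\kp_L^2$ is given. Any such
field is isomorphic to $(K,x)$, whose automorphisms form the group $\cN$. Hence the conjugacy
classes of embeddings of $G$ are the isomorphism classes of rigidified fields $L$ with a faithful
action of $G$.

The norm gives a bijection between the rigidifications of $L$ and those of $L^G$, because
$c\mapsto c^{\#G}$ is bijective on $k^\times$. So these classes are also the isomorphism classes of
rigidified fields endowed with a totally ramified $G$-extension, that is, the orbits of $\cN$ on
the totally ramified $G$-extensions of $K$. By class field theory the extensions of type $H$
correspond to the elements of the finite set $\Emb(H,X(K))$. The action on this set factors
through a finite quotient of $\cN$, and Burnside's lemma gives the following.

\begin{prop}\label{prop_burn}
The number $C(H)$ is the number of orbits of $\cN$ on $\Emb(H,X(K))$. If $T_H(g)$ is the number
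of elements of this set fixed by $g$, then
\[
  C(H)=\int_\cN T_H(g)\,dg.
\]
\end{prop}

The torsion elements themselves do not contribute to this integral.

\begin{lemma}\label{lem_null}
The elements of finite order form a subset of $\cN$ of measure $0$.
\end{lemma}

\begin{proof}
They form countably many classes by Proposition~\ref{prop_burn}. The stabilizer in $\cN$ of a
$G$-extension $L/K$ is open, and each of its elements extends to an automorphism of the rigidified
field $L$ commuting with $G$. So a torsion element has infinite centralizer. The measure of its
class is at most the inverse of the order of the image of the centralizer in $\cN/\cN_j$, for
every $j$, and hence is $0$.
\end{proof}

\section{An integration formula}

Let $\widetilde\cN=x+x^2W[[x]]$, with the measure coming from the additive Haar measure on
$x^2W[[x]]$. Reduction modulo $p$ carries it to the Haar measure of $\cN$. In this section we fix
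an integer $r\geq1$.

\subsection{The field generated by a periodic point}\label{sec_per}
Take $P\in\widetilde\cN$, write $P^{\circ j}$ for its iterates, and put $Q=P^{\circ p^{r-1}}$. We have
\begin{equation}\label{eq_phi}
  P^{\circ p^r}(x)-x=(Q(x)-x)\,\Phi(x),
\end{equation}
where $\Phi\in W[[x]]$ is the sum, for $0\leq i<p$, of the divided differences of $Q^{\circ i}$ at the
points $Q(x)$ and $x$. Each of them has constant term $1$, so $\Phi(0)=p$. By the Weierstrass
preparation theorem, $\Phi$ is a unit times either $p$ or an Eisenstein polynomial.

Assume that the reduction $g$ of $P$ has infinite order, and let $t_j$, $b_j$ be as in the
Notation. Reducing \eqref{eq_phi} we see that the second case holds, and that the Eisenstein
polynomial has degree
\[
  D=t_{r+1}-t_r=p^r(b_{r+1}-b_r)\geq t_r.
\]
Let $\pi$ be a root and $E=K_0(\pi)$. For $j\leq r$, the series $P^{\circ p^{j-1}}(x)-x$ is the sum of
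$x^{t_j+1}$ times a unit and of a multiple of $px^2$. As $t_j+1<D+2$, this gives
\[
  v_E\bigl(P^{\circ p^{j-1}}(\pi)-\pi\bigr)=t_j+1.
\]
So $\pi$ has exact period $p^r$. The same is true of $P(\pi)$, which is therefore a root of $\Phi$
as well, and there is an automorphism $\gamma$ of $E/K_0$ with $\gamma\pi=P(\pi)$. Since
$\gamma^j\pi=P^{\circ j}(\pi)$, it has order $p^r$ and lower breaks $t_1,\dots,t_r$. We have proved the
following Lemma.

\begin{lemma}\label{lem_field}
Let $F$ be the fixed field of $\gamma$. Then $E/F$ is cyclic of degree $p^r$ with upper breaks
$\bb=(b_1,\dots,b_r)$, and $F/K_0$ is totally ramified of degree $b_{r+1}-b_r$. The isomorphism
$\cO_E/p\cong k[[x]]/(x^D)$ sending $\pi$ to $x$ transforms $\gamma$ into $g$, and $\gamma\pi/\pi$ into
$g(x)/x$.
\end{lemma}

By class field theory, to give $(E,\gamma)$ over $F$ is to give an element
$\eta\in\Emb(\Gamma_\bb,X(F))$. Namely, $\eta(p^{-r})$ is the character which corresponds to
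$\gamma\mapsto p^{-r}$. We write $(F_P,\eta_P)$ for the pair so attached to $P$. It is well defined up
to isomorphism, for almost all $P$ by Lemma~\ref{lem_null}.

\subsection{The probability of a given extension}
Conversely, fix a finite totally ramified extension $E/K_0$ and an automorphism $\gamma$ of order
$p^r$. Let $F$ be its fixed field, and let $t_r$ and $b_r$ be the largest lower and upper breaks of
$E/F$. Let $\Pi\subset\cO_E$ be the set of uniformizers, and put
\[
  \Theta_P(\pi)=P(\pi)-\gamma\pi,\qquad
  Z=\{(P,\pi)\in\widetilde\cN\times\Pi:\ \Theta_P(\pi)=0\}.
\]
If $(P,\pi)\in Z$ then $\pi$ has exact period $p^r$, so $\Phi(\pi)=0$ and $\Phi$ is a unit times the
minimal polynomial of $\pi$. Hence, for almost all $P$, the zeros of $\Theta_P$ in $\Pi$ are in
bijection with the isomorphisms from the pair constructed in \S\ref{sec_per} to $(E,\gamma)$. Their
number $n(P)$ is $\#\Aut(E,\gamma)$ if the two pairs are isomorphic, and $0$ otherwise.

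The differential of $\Theta_P$ at $\pi$ is the $F$-linear map $\Lambda:z\mapsto P'(\pi)z-\gamma z$ of
$E$. After extending scalars to $E$ it becomes the difference of a diagonal matrix, with entries
$\gamma^jP'(\pi)$, and of a cyclic permutation matrix. So $\det_F\Lambda=N_{E/F}(P'(\pi))-1$. On $Z$ the
chain rule and \eqref{eq_phi} give
\[
  {\det}_F\Lambda=(P^{\circ p^r})'(\pi)-1=\bigl(\gamma^{p^{r-1}}\pi-\pi\bigr)\,\Phi'(\pi).
\]
The valuation of this element in $E$ is $t_r+1+d_E$. Let $d_{E/F}$ be the exponent of the
different of $E/F$. Then $d_E=p^rd_F+d_{E/F}$, and $d_{E/F}+t_r+1=p^r(b_r+1)$ by
\cite[Chap.~IV, Prop.~4 and Lemma~3]{Ser79}. Therefore on $Z$ we have
\[
  v_F({\det}_F\Lambda)=\delta,\qquad\text{where }\delta=d_F+b_r+1.
\]
The important point is that $\delta$ does not depend on $P$ or $\pi$.

We now compute in two ways the volume of
\[
  Z_m=\{(P,\pi)\in\widetilde\cN\times\Pi:\ \Theta_P(\pi)\in\kp_E^m\},
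\]
in the manner of the Kac--Rice formula. For fixed $\pi$, the map $P\mapsto P(\pi)$ is an affine
surjection onto $\pi+\kp_E^2$. This coset contains $\gamma\pi$, because the order of $\gamma$ is a power
of $p$. Since $\vol(\Pi)=(q-1)q^{-2}$, we obtain $\vol(Z_m)=(q-1)q^{-m}$ for $m\geq2$.

On the other hand the $Z_m$ are compact and decrease to $Z$, so for large $m$ we have
$v_F(\det_F\Lambda)=\delta$ on all of $Z_m$. Then $\Lambda^{-1}$ is uniformly bounded on $Z_m$, and the
higher terms in the expansion of $\Theta_P$ have integral coefficients. So Hensel's lemma applies
with constants independent of $P$. It shows that for large $m$ every point of the fibre of $Z_m$
over $P$ lies in a ball of fixed radius around a zero of $\Theta_P$. On this ball $\Theta_P$ is
injective, multiplies volumes by $q^{-\delta}$, and has an image containing $\kp_E^m$. The fibre thus
has volume $n(P)q^{\delta-m}$, and comparing we find $\int n(P)\,dP=(q-1)q^{-\delta}$.

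\begin{prop}\label{prop_prob}
The set of $P\in\widetilde\cN$ which give rise to a pair isomorphic to $(E,\gamma)$ has measure
\[
  \frac{(q-1)\,q^{-d_F-b_r-1}}{\#\Aut(E,\gamma)}.
\]
\end{prop}

Serre's mass formula \cite{Ser78} states that the numbers $q^{e-1-d_F}/\#\Aut(F/K_0)$ form a
probability measure on the isomorphism classes of totally ramified extensions $F/K_0$ of degree
$e$. The same holds over any local field in place of $K_0$. We denote by $\E_e$ the average with
respect to this measure.

We have $\#\Aut(E,\gamma)=p^r\,\#\Aut(F,\eta)$, and the orbit of $\eta$ under $\Aut(F/K_0)$ has
$\#\Aut(F/K_0)/\#\Aut(F,\eta)$ elements. Summing over the countably many classes of pairs, we
arrive at the integration formula.

\begin{theo}\label{theo_int}
Let $r\geq1$, and let $f$ be a non-negative function of the isomorphism class of $(F,\eta)$. Then
\[
  \int_{\widetilde\cN}f(F_P,\eta_P)\,dP
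  =(q-1)\sum_{e\geq1}\sum_{\bb}\frac{q^{-e-b_r}}{p^r}\;
   \E_e\Biggl(\sum_{\eta\in\Emb(\Gamma_\bb,X(F))}f(F,\eta)\Biggr),
\]
where $\bb$ runs over the increasing sequences of length $r$.
\end{theo}

\section{The average number of characters of a $p$-adic field}

In this section we fix $e\geq1$ and put, for each integer $a\geq0$,
\[
  e_0=\frac{e}{p-1},\qquad e^*=\frac{pe}{p-1},\qquad
  a'=\max\{\lfloor a/p\rfloor,\ a-e\}.
\]
Thus $a'$ is the largest integer whose image under $\rho(t)=\min\{pt,t+e\}$ is at most $a$. We have
$a'=\lfloor a/p\rfloor$ for $a\leq e^*$, and $a'=a-e$ for $a>e^*-1$.

\subsection{Embeddings in a regular group}
We say that a filtered group $Y$ is \emph{regular} if $Y_0\cong\Q_p/\Z_p$, the quotients $Y_a/Y_0$
are finite, and $pY_a=Y_{a'}$ for all $a$. The $p$-torsion of $Y_a$ then has order
\begin{equation}\label{eq_tors}
  \#Y_a[p]=p\,(Y_a:Y_{a'}).
\end{equation}
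The quotient of a regular group by a finite subgroup meeting $Y_0$ trivially is again regular.

We say that a type $H$ is \emph{admissible} if $pH_a\subseteq H_{a'}$ for all $a$. In this case, for
$a\geq1$, we denote by $h_a(H)$ the rank and by $c_a(H)$ the dimension of the kernel of the
$\F_p$-linear map
\[
  p:\gr_aH\longrightarrow H_{a'}/H_{(a-1)'}.
\]

\begin{lemma}\label{lem_count}
Let $Y$ be regular and $y(a)=\#Y_a[p]$. Then $\Emb(H,Y)$ is empty unless $H$ is admissible, and in
that case its cardinality is the product over $a\geq1$ of
\begin{equation}\label{eq_factor}
  y(a)^{h_a(H)}\prod_{0\leq j<c_a(H)}\bigl(y(a)-p^jy(a-1)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is clear. We show that \eqref{eq_factor} is the number of ways to extend an
embedding $\iota$ from $H_{a-1}$ to $H_a$. Choose elements $z_i\in H_a$ lifting a basis of $\gr_aH$,
so that the first $c=c_a(H)$ span the kernel of $p$. A homomorphism $H_a\to Y_a$ extending $\iota$ is
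a choice of $\theta_i\in Y_a$ with $p\theta_i=\iota(pz_i)$. By regularity each $\theta_i$ ranges over a
coset of $Y_a[p]$. The extension preserves conductors exactly when the $\theta_i$ are independent in
$\gr_aY$.

The $\theta_i$ with $i>c$ have independent images under $p:\gr_aY\to Y_{a'}/Y_{(a-1)'}$, because $\iota$
preserves conductors. The others lie in the kernel of this map, which is $Y_a[p]/Y_{a-1}[p]$ by
regularity. So the only condition is that $\theta_1,\dots,\theta_c$ be independent in this quotient,
and we obtain \eqref{eq_factor}.
\end{proof}

In a field containing the $p$-th roots of unity the level $e^*$ behaves differently from the
others, and the following definition isolates its effect.

\begin{definition}\label{def_w}
For a sequence $\bb$ put
\[
  y_\bb(a)=q^{a-a'}\,p^{1-\#\{j\geq1\,:\ a'<b_j\leq a\}}.
\]
If $H$ is not admissible, put $w_{e,\bb}(H)=0$. Otherwise, $w_{e,\bb}(H)$ is the product over $a\geq1$
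of the factors \eqref{eq_factor} for $y=y_\bb$, except that if $e^*$ is an integer the factor with
$a=e^*$ is replaced by $y_\bb(e^*)^{\dim\gr_{e^*}H}$.

When $e^*$ is an integer and $\Gamma_\bb$ and $H$ are admissible, let
\[
  h=h_{e^*}(\Gamma_\bb)+h_{e^*}(H),\qquad c=c_{e^*}(\Gamma_\bb)+c_{e^*}(H),
\]
and let $h=c=0$ in all other cases. We put
\[
  \kappa_e(\bb,H)=
  \begin{cases}
    1-\dfrac{p^h-1}{(p-1)(q-1)} & \text{if }c=0,\\[2ex]
    \dfrac{q-p^h}{q-1} & \text{if }c=1,\\[2ex]
    0 & \text{if }c\geq2.
  \end{cases}
\]
\end{definition}

Note that $\kappa_e(\bb,H)=1$ if neither $\Gamma_\bb$ nor $H$ has an element of conductor $e^*$. For
$a>e^*$ we have $y_\emptyset(a)=y_\emptyset(a-1)=pq^e$, so the corresponding factor of
$w_{e,\emptyset}$ vanishes unless $c_a=0$. Together with admissibility, this shows that
$w_{e,\emptyset}(\Gamma_\bb)\neq0$ implies
\begin{equation}\label{eq_star}
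  b_{j-1}\leq b_j'\ \text{ for all }j\geq1,\qquad
  j\geq2\text{ and }b_j=b_{j-1}+e\ \text{ whenever }b_j>e^*.
\end{equation}

\subsection{Averaging over the field}
We state the results of Pagano that we use. Let $M$ be the free $\Z_p$-module having $[k:\F_p]$
basis vectors of weight $t$ for each $t$ prime to $p$ with $0<t<e^*$. If the basis vector $m_i$ has
weight $t_i$, the weight of $\sum\lambda_im_i$ is the minimum of the numbers
$\rho^{\circ v_p(\lambda_i)}(t_i)$. Let $M^a$ be the submodule of vectors of weight $\geq a$. When $p-1$
divides $e$, define $\widetilde M$ in the same way with one more basis vector, of weight $e^*$. The
following is \cite[Theorems 1.2, 1.5 and 1.7]{Pag}.

\begin{enumerate}
\item[(P1)] If $[F:K_0]=e$ and $\mu_p\not\subset F$, then $U_F^1\cong M$ as filtered modules.
\item[(P2)] Let $F$ be a random totally ramified extension of $K_0(\mu_p)$ of degree $e_0$, for
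Serre's measure. Then the isomorphism class of the filtered module $U_F^1$ is distributed as that
of $\widetilde M/\Z_pv$, where $v$ is chosen according to the Haar measure among the vectors of
weight $e^*$ in $p\widetilde M$.
\end{enumerate}

Put $X=\Q_p/\Z_p\times\Hom(M,\Q_p/\Z_p)$, with $X_a$ formed by the pairs whose second component kills
$M^{a+1}$, and define $\widetilde X$ likewise from $\widetilde M$. A vector $z$ satisfies $pz\in M^{a+1}$
if and only if $z\in M^{a'+1}$, and the same holds in $\widetilde M$. By duality $X$ and $\widetilde X$
are regular.

Every positive integer is uniquely of the form $\rho^{\circ j}(t)$ with $t<e^*$ prime to $p$, so
$\#\gr_aX=q$. In $\widetilde X$ there is a further factor $p$ at the levels $e^*,e^*+e,e^*+2e,\dots$.
So \eqref{eq_tors} shows that the function $y$ of Lemma~\ref{lem_count} is $y_\emptyset$ for $X$, and
is $y_\bb$ for the quotient of $X$ by an embedded copy of $\Gamma_\bb$. For $\widetilde X$ and its
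quotients these functions are multiplied by $p$ for $a\geq e^*$, and are unchanged for $a<e^*$.

\begin{prop}\label{prop_avg}
Let $\bb$ have length $r\geq1$, and let $H$ be a type whose conductors are all smaller than $b_r$.
Then
\[
  \E_e\Biggl(\sum_{\eta\in\Emb(\Gamma_\bb,X(F))}\#\Emb\bigl(H,X(F)/\eta(\Gamma_\bb)\bigr)\Biggr)
  =w_{e,\emptyset}(\Gamma_\bb)\,w_{e,\bb}(H)\,\kappa_e(\bb,H).
\]
\end{prop}

\begin{proof}
Write $\Gamma=\Gamma_\bb$ and $w=w_{e,\emptyset}(\Gamma)w_{e,\bb}(H)$. We are counting pairs $(\eta,\chi)$,
with $\chi$ an embedding of $H$ in the quotient by $\eta(\Gamma)$. Each $X(F)$ is isomorphic to $X$ or
to a subgroup of $\widetilde X$. So by Lemma~\ref{lem_count} both sides vanish unless $H$ is admissible
and \eqref{eq_star} holds, which we assume. If $p-1$ does not divide $e$, then no $F$ contains
$\mu_p$ and $e^*$ is not an integer, and the result follows from (P1) and Lemma~\ref{lem_count}. We
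may thus assume that $e_0$ is an integer.

We first determine the quantities attached to the level $e^*$. We have
$y_\emptyset(e^*)=y_\emptyset(e^*-1)=pq^e$. Suppose that $\gr_{e^*}H\neq0$, so that $b_1\leq e^*<b_r$, and
let $b_j$ be the last term of $\bb$ which is $\leq e^*$. By \eqref{eq_star} we have $b_j+e>e^*$, that is
$b_j>e_0$. We also have $b_{j-1}\leq b_j'\leq e_0$, and $b_{j-1}=e_0$ is possible only if $b_j=e^*$.
Hence $(e_0,e^*]$ contains exactly one term of $\bb$. So does $[e_0,e^*-1]$, unless
$c_{e^*}(\Gamma)=1$, in which case it contains none. This gives
\begin{equation}\label{eq_crit}
  y_\bb(e^*)=q^e,\qquad y_\bb(e^*-1)=p^{c_{e^*}(\Gamma)}q^e,\qquad
  p:\gr_{e^*}\Gamma\to\gr_{e_0}\Gamma\ \text{ is onto}.
\end{equation}

Assume $\mu_p\not\subset F$. By (P1) and Lemma~\ref{lem_count} the number of pairs is $w$ if $c=0$. If
$c>0$ it is $0$, since one of the factors at the level $e^*$ vanishes.

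Assume now $\mu_p\subset F$. The measure defining $\E_e$ gives the weight $q^{e-1-d_F}/e$ to each
totally ramified extension of degree $e$ inside a fixed algebraic closure of $K_0$. The number
$e-1-d_F$ is unchanged if we take degree and different over the tame extension $K_0(\mu_p)$. So this
case has probability $e_0/e=1/(p-1)$, and the conditional measure is the one in (P2).

By (P2) we may replace $X(F)$ with the annihilator of $v$ in $\widetilde X$. For a pair $(\eta,\chi)$
formed in $\widetilde X$, let $B\subset\widetilde X$ be the preimage of $\chi(H)$. We have exact sequences
\[
  0\to\Gamma_a\to B_a\to H_a\to0,
\]
and we have to count the pairs such that $B$ kills $v$. Put
$J=(B:B_{e^*})=(\Gamma:\Gamma_{e^*})(H:H_{e^*})$.

The total number of pairs in $\widetilde X$ is given by Lemma~\ref{lem_count}. Compared with $w$, the
levels below $e^*$ give the same factors, and the levels above $e^*$ give an additional factor $J$.
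By \eqref{eq_crit} the level $e^*$ gives an additional factor $p^h\lambda_c$, where
\[
  \lambda_0=1,\qquad\lambda_1=p-1,\qquad\lambda_c=0\ \text{ for }c\geq2.
\]
So there are $wJp^h\lambda_c$ pairs.

Fix one of them, and let us find the probability that $B$ kills $v$. The distribution of $v$ is
invariant under translation by $\widetilde M^{e^*+1}\subseteq p\widetilde M$. This module is killed by
$B_{e^*}$, and maps onto the dual of $B/B_{e^*}$. So the probability is $J^{-1}$ times the probability
that $B_{e^*}$ kills $v$.

Write $v=pz$. The class of $z$ is uniformly distributed among the non-zero elements of
$\widetilde M^{e_0}/\widetilde M^{e_0+1}$, a space of order $q$ dual to $\gr_{e_0}\widetilde X$. The group
$B_{e^*}$ kills $v$ exactly when this class is orthogonal to the image of
$p:\gr_{e^*}B\to\gr_{e_0}B$. The image has dimension $h$: this is clear if $\gr_{e^*}H=0$, and
otherwise follows from the last assertion in \eqref{eq_crit}. The probability is therefore
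$J^{-1}(qp^{-h}-1)/(q-1)$.

The conditional average is thus $w\lambda_c(q-p^h)/(q-1)$. Adding the two cases with weights
$(p-2)/(p-1)$ and $1/(p-1)$, we obtain $w\,\kappa_e(\bb,H)$.
\end{proof}

\subsection{The breaks of a random series}
For a sequence $\bb$ of length $s\geq0$ and for $e\geq1$, let $\Omega(\bb,e)$ be the set of $g\in\cN$ of
infinite order whose first $s+1$ upper breaks are $b_1,\dots,b_s,b_s+e$. For $s=0$ its measure is
$(q-1)q^{-e}$. For $s\geq1$ take $r=s$. By Lemma~\ref{lem_field}, the condition $g\in\Omega(\bb,e)$ says
that $\eta_P$ has breaks $\bb$ and $F_P$ has degree $e$. Theorem~\ref{theo_int} and
Proposition~\ref{prop_avg}, applied with $H=0$, give the following.

\begin{theo}\label{theo_law}
For each $\bb$ of length $s\geq0$ and each $e\geq1$ we have
\[
  \vol\Omega(\bb,e)=(q-1)\,\frac{q^{-e-b_s}}{p^s}\,w_{e,\emptyset}(\Gamma_\bb)\,\kappa_e(\bb,0).
\]
\end{theo}

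\section{The number of conjugacy classes}

Fix a non-zero type $H$, and let $u$ be its largest conductor. We call a sequence $\bb$
\emph{compatible} with $H$ if $\phi_\bb$ maps all the conductors of $H$ to integers. In this case
$H^\bb$ denotes the type with the same underlying group, in which each conductor $m$ is replaced by
$\phi_\bb(m)$. Throughout the section we fix $r$ with $p^{r-1}>u$.

\begin{lemma}\label{lem_descent}
Let $g\in\cN$ have infinite order, let $\bb$ be formed by its first $r$ upper breaks, and let
$(F,\eta)$ be the pair attached to a lift of $g$. Then $\phi_\bb(u)<b_r$. If $\bb$ is not compatible with
$H$ we have $T_H(g)=0$, and otherwise
\[
  T_H(g)=\#\Emb\bigl(H^\bb,X(F)/\eta(\Gamma_\bb)\bigr).
\]
\end{lemma}

\begin{proof}
We have $u<p^{r-1}\leq t_r\leq D$ and $t_r=\psi_\bb(b_r)$, whence the first assertion. Since $u<D$,
Lemma~\ref{lem_field} provides an isomorphism $E^\times/U_E^{u+1}\cong K^\times/U_K^{u+1}$ which respects
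the filtrations and transforms $\gamma$ into $g$. So $T_H(g)=\#\Emb(H,X(E)^\gamma)$.

By Hilbert's Theorem 90, the characters fixed by $\gamma$ are those which factor through the norm
$N=N_{E/F}$. The characters of $N(E^\times)$ extend to $F^\times$, and the annihilator of $N(E^\times)$ is
$\eta(\Gamma_\bb)$. So composition with $N$ is an isomorphism of groups
$X(F)/\eta(\Gamma_\bb)\to X(E)^\gamma$.

An element of the quotient has conductor $\leq a$ exactly when it kills $N(E^\times)\cap U_F^{a+1}$. By
\cite[Chap.~V, \S6 and Chap.~XV, \S2]{Ser79} we have
\[
  N(U_E^j)=N(E^\times)\cap U_F^{a+1}\qquad\text{for }\psi_\bb(a)<j\leq\psi_\bb(a+1).
\]
Hence the isomorphism takes the elements of conductor $a$ to elements of conductor $\psi_\bb(a)$,
and the Lemma follows.
\end{proof}

Combining the Lemma with Theorem~\ref{theo_int} and Proposition~\ref{prop_avg} we already have an
infinite series for $C(H)$. We now sum out the breaks of $g$ which are too large to affect
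$T_H(g)$.

For a sequence $\bb$ of length $s$ put $A=\phi_\bb(u)$. The elements of infinite order are partitioned
into the sets $\Omega(\bb,e)$ with
\[
  b_s\leq A<b_s+e.
\]
Indeed these inequalities say that $t_s\leq u<t_{s+1}$, and in particular $s<r$. The Hasse--Herbrand
function of an element of $\Omega(\bb,e)$ agrees with $\psi_\bb$ on $[0,A]$. So $T_H$ vanishes on
$\Omega(\bb,e)$ unless $\bb$ is compatible with $H$, and in that case
\begin{equation}\label{eq_tail}
  \int_{\Omega(\bb,e)}T_H
  =(q-1)\sum_{\varepsilon\geq1}\sum_{\tb}\frac{q^{-\varepsilon-\tilde b_r}}{p^r}\,
   w_{\varepsilon,\emptyset}(\Gamma_{\tb})\,w_{\varepsilon,\bb}(H^\bb)\,\kappa_\varepsilon(\tb,H^\bb).
\end{equation}
Here $\varepsilon$ is the degree of $F_P$, and $\tb$ runs over the sequences of length $r$ beginning with
$b_1,\dots,b_s,b_s+e$. We have used $w_{\varepsilon,\tb}(H^\bb)=w_{\varepsilon,\bb}(H^\bb)$, which holds
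because only the levels $a\leq A$ are involved.

Put $\varepsilon^*=p\varepsilon/(p-1)$. We claim that if $w_{\varepsilon,\emptyset}(\Gamma_{\tb})\neq0$ and
$\min\{e^*,\varepsilon^*\}\leq A$, then $\varepsilon=e$. If $\varepsilon^*\leq A$, then
$\tilde b_{s+1}>\varepsilon^*$, and \eqref{eq_star} gives $\tilde b_{s+1}=b_s+\varepsilon$ as required. If
instead $e^*\leq A<\varepsilon^*$, then $\varepsilon>e$, so $\tilde b_{s+1}-\varepsilon<b_s$. Moreover
$\tilde b_{s+1}>e^*$ gives $\tilde b_{s+1}/p<\tilde b_{s+1}-e=b_s$. These two inequalities contradict the
first part of \eqref{eq_star} for $\varepsilon$, and the claim is proved.

Suppose $e^*\leq A$. By the claim and \eqref{eq_star}, the only term of \eqref{eq_tail} which can be
non-zero has $\varepsilon=e$ and $\tilde b_{s+j}=b_s+je$. Each of these new breaks multiplies
$w_{e,\emptyset}$ by $pq^e$, and divides the coefficient in front by the same amount. It leaves
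$\kappa_e$ unchanged, being larger than $e^*$. So
\begin{equation}\label{eq_piece}
  \int_{\Omega(\bb,e)}T_H
  =(q-1)\,\frac{q^{-e-b_s}}{p^s}\,
   w_{e,\emptyset}(\Gamma_\bb)\,w_{e,\bb}(H^\bb)\,\kappa_e(\bb,H^\bb).
\end{equation}

Suppose now $e^*>A$. By the claim, $w_{\varepsilon,\emptyset}(\Gamma_{\tb})$ vanishes unless
$\varepsilon^*>A$. In that case $a'=\lfloor a/p\rfloor$ for all $a\leq A$, both for $e$ and for
$\varepsilon$, and we obtain
\[
  w_{\varepsilon,\bb}(H^\bb)=w_{e,\bb}(H^\bb),\qquad
  \kappa_\varepsilon(\tb,H^\bb)=\kappa_\varepsilon(\tb,0).
\]
We can then take $w_{e,\bb}(H^\bb)$ out of \eqref{eq_tail}. What remains is the expression for
$\vol\Omega(\bb,e)$ given by Theorem~\ref{theo_int} and Proposition~\ref{prop_avg} with $H=0$. Since
$\kappa_e(\bb,0)=\kappa_e(\bb,H^\bb)=1$, Theorem~\ref{theo_law} shows that \eqref{eq_piece} holds in this
case too.

In view of Proposition~\ref{prop_burn}, adding up \eqref{eq_piece} gives our main result.

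\begin{theo}\label{theo_main}
Let $H$ be a non-zero type with largest conductor $u$. The number of conjugacy classes of
embeddings of type $H$ in the Nottingham group over $\F_q$ is
\[
  C(H)=(q-1)\sum_{\bb}\ \sum_{e>\phi_\bb(u)-b_s}\frac{q^{-e-b_s}}{p^s}\,
   w_{e,\emptyset}(\Gamma_\bb)\,w_{e,\bb}(H^\bb)\,\kappa_e(\bb,H^\bb),
\]
where $w$ and $\kappa$ are as in Definition~\ref{def_w}, and $\bb=(b_1<\dots<b_s)$ runs over the finitely
many sequences, the empty one included, which are compatible with $H$ and satisfy
$\psi_\bb(b_s)\leq u$.

For $A=\phi_\bb(u)$, the terms with $e>A$ contribute together
\[
  p^{-s}q^{-A-b_s}\,w_{A+1,\emptyset}(\Gamma_\bb)\,w_{A+1,\bb}(H^\bb)
\]
to $C(H)$, so the formula is a finite sum. For fixed $p$ and $H$, the number $C(H)$ is a polynomial
in $q$ with integer coefficients.
\end{theo}

\begin{proof}
The last two assertions remain to be proved. For $e>A$ the two factors $w$ do not depend on $e$ and
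$\kappa_e=1$, so we only have to sum a geometric series.

If $\Gamma_\bb$ is admissible, an interval $(a',a]$ contains at most one term of $\bb$, so
$y_\bb(a)\in\Z[q]$. Furthermore $y_\emptyset(a)\in p\Z[q]$, so that
$p^{-s}w_{e,\emptyset}(\Gamma_\bb)\in\Z[q]$, and also $(q-1)\kappa_e\in\Z[q]$. Hence $C(H)$ is given by an
element of $\Z[q,q^{-1}]$. Its part of negative degree takes integer values at all powers of $p$ and
tends to $0$, so it vanishes identically.
\end{proof}

For elements of order $p^n$ with breaks $\bu$ we have $H^\bb=\Gamma_{(a_1,\dots,a_n)}$, where
$a_i=\phi_\bb(u_i)$. Put $a_0=0$. This type is admissible when $a_{i-1}\leq a_i'$ for all $i$, and then
$w_{e,\bb}(H^\bb)$ is a product of $n$ factors. The $i$-th one is $y_\bb(a_i)$ if $a_i=\rho(a_{i-1})$ or
$a_i=e^*$, and is $y_\bb(a_i)-y_\bb(a_i-1)$ otherwise. The product $w_{e,\emptyset}(\Gamma_\bb)$ is formed
in the same way from $\bb$ and $y_\emptyset$. Finally, among the two sequences $\bb$ and $(a_i)$, the
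number of those containing both $e_0$ and $e^*$ is $h$, and the number of those containing $e^*$ but
not $e_0$ is $c$.

\section{Closed formulas and comparison with the known cases}

Put $\tau(a)=a-\lfloor a/p\rfloor$. The group $X(K)$ is regular if we set $a'=\lfloor a/p\rfloor$ for all
$a$, and Lemma~\ref{lem_count} applies to it with $y(a)=pq^{\tau(a)}$. We recover the classical fact
that a sequence $\bu$ occurs exactly when $p\nmid u_1$ and each later term either equals $pu_{i-1}$, or
is larger and prime to $p$. For such a sequence
\begin{equation}\label{eq_chars}
  \#\Emb(\Gamma_\bu,X(K))=p^n(1-q^{-1})^\nu\,q^{\tau(u_1)+\dots+\tau(u_n)},
\end{equation}
where $\nu$ is the number of terms prime to $p$.

\subsection{Incongruent last breaks}
When the last two breaks are not congruent modulo $p$ all the orbits have the same size, and the
sum of Theorem~\ref{theo_main} reduces to a product. This is most quickly seen by successive
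substitutions $x\mapsto x+tx^{j+1}$, a technique used in \cite{Lub11,HK} for characters and in
\cite{Mon14} for Eisenstein polynomials.

\begin{prop}\label{prop_generic}
Let $\bu$ be a sequence which occurs, with $n\geq2$ and $u_n\not\equiv u_{n-1}\pmod p$. Then
\[
  C(\bu)=p^{n-1}(1-q^{-1})^\nu\,q^{\tau(u_1)+\dots+\tau(u_n)-u_{n-1}-\tau(u_n-u_{n-1}-1)}.
\]
\end{prop}

\begin{proof}
Let $\theta\in X(K)$ have conductor $m$, and let $g=x+tx^{j+1}+\cdots$ with $1\leq j\leq m$. The character
$\theta\circ g-\theta$ has conductor at most $i=m-j$. If $i>0$ it sends $1+zx^i$ to $\theta(1+itzx^m)$ for
$z\in k$, and if $i=0$ it sends $x$ to $\theta(1+tx^m)$. So for $p\nmid i$ its class in $\gr_iX(K)$ takes
each value once as $t$ runs over $k$, and for $i=0$ we obtain all of $X(K)_0[p]$.

Let $\chi$ be a character with breaks $\bu$, and write $u=u_n$, $v=u_{n-1}$. An element of depth
$j\leq v$ moves $\chi$ if $j\not\equiv u\pmod p$. Otherwise $j\not\equiv v\pmod p$, and it moves $p\chi$. So
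the stabilizer of $\chi$ is contained in $\cN_{v+1}$.

This last group fixes $p\chi$, so the orbit of $\chi$ under it lies in $\chi+X(K)_{u-v-1}[p]$. A character
of order $p$ has conductor $0$ or prime to $p$. Using the first paragraph to adjust one level at a
time, from the highest to the lowest, we see that the orbit is the whole coset. Every orbit of $\cN$
therefore has $q^v\cdot pq^{\tau(u-v-1)}$ elements, and we divide \eqref{eq_chars} by this number.
\end{proof}

For congruent breaks we use the Theorem. As an example take $p=2$ and $\bu=(3,7)$. The sequences which
contribute are the following.
\[
\begin{array}{c|l@{\qquad}c|l}
  \bb & \text{contribution} & \bb & \text{contribution}\\ \hline
  \emptyset & 4(q-1)^2/q^3 & (1) & 2(q-1)/q\\
  (7) & 2(q-1)^2(q-2)/q^3 & (1,4) & (q-1)(q-2)/q\\
  (5) & 2(q-1)^3/q^2 & (1,2,3) & (q-1)(q-2)\\
  (3,5) & (q-1)^2(q-2)/q & &
\end{array}
\]
Their sum is $C(3,7)=2(q-1)^2$.

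\subsection{Breaks of minimal growth}
Let $n\geq2$ and $u_i=p^{i-1}\ell$, with $p\nmid\ell$. By \eqref{eq_chars} the empty sequence contributes
$p^n(1-q^{-1})q^{-\lfloor\ell/p\rfloor}$ to $C(\bu)$.

If $\bb$ is not empty, compatibility forces $u_i\equiv b_1\pmod p$ whenever $u_i\geq b_1$. So $b_1=pm$ for
some $m$, and $u_t<pm\leq u_{t+1}$ for some $1\leq t<n$. Since $p$ divides $b_1$, the first factor of
$w_{e,\emptyset}(\Gamma_\bb)$ vanishes unless $b_1=e^*$, that is $e=(p-1)m$. Then \eqref{eq_star} gives
$b_j=m+je$, whence $\psi_\bb(b_j)=p^jm$ and $s=n-t$, and we find
\[
  (q-1)\,p^{-s}q^{-e-b_s}\,w_{e,\emptyset}(\Gamma_\bb)=(q-1)q^{-pm}.
\]
The conductors of $H^\bb$ are $u_1,\dots,u_t,u_t+e,\dots,u_t+(n-t)e$, so
\[
  w_{e,\bb}(H^\bb)=p^t(1-q^{-1})\,q^{u_t-\lfloor\ell/p\rfloor+(n-t)e}.
\]
Finally $c=1$, while $h=1$ if $m=u_t$ and $h=0$ otherwise. This proves the following formula.

\begin{prop}\label{prop_min}
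Let $n\geq2$, $p\nmid\ell$ and $u_i=p^{i-1}\ell$. Then
\[
  C(\bu)=\frac{q-1}{q^{1+\lfloor\ell/p\rfloor}}
  \Biggl(p^n+\sum_{t=1}^{n-1}p^t\sum_{u_t/p<m\leq u_t}
  \alpha_{t,m}\,q^{u_t+m((p-1)(n-t)-p)}\Biggr),
\]
where $\alpha_{t,m}=q-p$ if $m=u_t$, and $\alpha_{t,m}=q-1$ otherwise.
\end{prop}

In particular
\[
  C(1,p)=p(q-1),\qquad C(1,p,p^2)=p(q-1)q^{p-1}.
\]
Over $\F_2$, the numbers of classes of order $4$, $8$, $16$ and $32$ with breaks $(1,2,\dots,2^{n-1})$ are
$2$, $4$, $16$ and $192$. The first two agree with the lists in \cite{BCT}.

\begin{remark}
Theorem~\ref{theo_main} counts the classes without producing representatives. It is also limited to
abelian groups, since class field theory is used both to describe the embeddings and to descend them
to $F$. For two non-abelian groups of order $8$, the minimally ramified subgroups over $\F_4$ are
classified in \cite{Kea}.
\end{remark}

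\end{document}
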